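\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sg}{S^{\rm gen}}

\begin{document}

\begin{center}
{\LARGE Boundary algebra and quantum extremal surfaces\\[2mm] in 3d gravity at finite central charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study two-sided 3d gravity coupled to probe matter at any finite central charge $c\geq25$. For the pure theory, Chua and Jiang obtained the entropy of the Hartle-Hawking state by inserting a defect operator in the trace, and conjectured that matter turns the boundary algebra into a Type II$_\infty$ factor. We construct a Hilbert space with any number of probes, in which every Wick contraction is assigned a definite tangle of Wilson lines and crossings are weighted by the Virasoro braiding kernel. In this theory we prove the conjecture, and find that the defect operator is the density of the unique trace. We then prove a quantum extremal surface formula for every state of $n$ distinct probes. The boundary entropy never exceeds the generalized entropy of any of the $2^n$ cuts of the wormhole. It equals the smallest of them up to an error that is exponentially small in the gap to the other cuts, and that is bounded by the fluctuations of the generalized entropy when there is no gap. The constants are explicit and independent of $c$. No replica trick, saddle point or average over states is used.
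\end{abstract}

\tableofcontents

\section{Introduction}

Solvable models of gravity let us ask what gravitational entropy is without relying on a semiclassical expansion. In Jackiw-Teitelboim (JT) gravity with matter, the observables on one boundary of a two-sided black hole form a Type II$_\infty$ factor \cite{PW,Kol,Xu}. Such an algebra has only one trace up to scale, so the theory defines its own entropy. One dimension higher, Chua and Jiang \cite{CJ} identified the Hartle-Hawking state of pure gravity with two copies of the Liouville ZZ boundary state. Following the JT analysis of \cite{JK}, they computed its entanglement entropy by inserting a defect operator in the trace. On a primary with Liouville momenta $x=(P,\bar P)$, this operator has the eigenvalue
\begin{equation}\label{D}
D(x)=\rho_0(P)\rho_0(\bar P)~,\qquad \rho_0(P)=4\sqrt2\,\sinh(2\pi bP)\sinh(2\pi P/b)~.
\end{equation}
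The entropy then takes the Faulkner-Lewkowycz-Maldacena form \cite{FLM}, with $\ln D$ as the area term. Related derivations of this term appear in \cite{MSW,Wong,Lin}.

Two questions remain. First, the boundary algebra of pure gravity has a center, so any positive function in place of $D$ would also give a trace. It was conjectured in \cite{CJ} that probe matter removes the center and leaves a Type II$_\infty$ algebra. Second, an empty wormhole has only one closed geodesic. The minimization over surfaces, which is the essential part of the quantum extremal surface formula \cite{EW}, therefore never arises.

In this paper we answer both questions at finite $c$. We couple the theory to probes of arbitrary positive conformal weights, above or below the black hole threshold. The correlators of \cite{CJ} are the contractions in which probe lines do not cross. We include all the other Wick contractions, with the Virasoro braiding kernel at each crossing. In three dimensions one must also say which line passes over the other, and we do so by stacking the lines in layers. This prescription is our definition of probe matter. It contains no sum over windings, matter loops or higher topologies, and spin is continuous, as in \cite{CJ}. We make no claim about the unrestricted sum over tangles.

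We first show that the two boundary algebras are Type II$_\infty$ factors and are each other's commutants. On operators of pure gravity, the unique trace is
\begin{equation}\label{introtrace}
\Tr a=\int_0^\infty dP\,d\bar P\;D(x)\,\tr a(x)~,
\end{equation}
where $\tr$ runs over Virasoro descendants. The Hilbert space and the operators can be written using only the fusion and braiding of four-point blocks. The defect operator is thus derived without imposing contractibility of the thermal circle.

Our main result concerns the entropy $S$ defined by this trace. In a state of $n$ distinct probes, each subset $U$ of the probes determines a closed curve that has exactly those probes on its right. This cut has a generalized entropy $\Sg(U)$, with area term $\langle\ln D\rangle$, and R\'enyi versions $\Sg_\alpha(U)$. We prove that
\begin{equation}\label{upper}
S\leq\Sg(U)\qquad\text{for every }U~.
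\end{equation}
Suppose next that one cut $U_*$ lies below the others, in the sense that for some $0<\theta\leq\frac12$,
\begin{equation}\label{gap}
\delta\equiv\min_{U\neq U_*}\Sg_{1+\theta}(U)-\Sg_{1-\theta}(U_*)\geq0~.
\end{equation}
Then
\begin{equation}\label{qes}
0\leq\Sg(U_*)-S\leq\frac{5\cdot3^n}{\theta}\,e^{-\theta\delta/3}~.
\end{equation}
When the areas differ at order $c$ and \eqref{gap} holds with $\delta$ of that order, the error is nonperturbative in $G_N$. With no assumption on a gap, we also prove
\begin{equation}\label{transition}
0\leq\min_U\Sg(U)-S\leq5\cdot3^{n/2}\Delta+2n\ln3+7~,
\end{equation}
where $\Delta$ is the largest standard deviation of the generalized entropies. All three statements follow from a single inequality, \eqref{main}, for the entanglement spectrum.

The closest earlier result is that of Balasubramanian and Cummings \cite{BC}, who obtain a minimal cut formula in tensor networks for the large level limit of $SL(2,R)\times SL(2,R)$ Chern-Simons theory. There a fixed matter state gives one entropy for each cut, and the minimum appears after the matter state is averaged over a Gaussian ensemble. Minimal surfaces have also been obtained from the large $c$ CFT ensemble \cite{BGJ}. Here $c$ is finite and the minimum appears for each individual state.

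Several of our tools are borrowed. Fock spaces twisted by a Yang-Baxter operator go back to \cite{BS}, and the role of crossing symmetry in them was explained in \cite{CL}. Their operator-valued versions are developed in \cite{Shl,KW}. Our proof that the center is trivial follows the JT argument of Kolchmeyer \cite{Kol}, and Xu \cite{Xu} used a Hilbert algebra to construct the JT trace. Rank bounds and spectral tails are familiar from random tensor networks and one-shot holography \cite{RTN,AP,Cheng}. The lower bound on the entropy combines the decomposition of Hoeffding \cite{Hoef} with an estimate in the spirit of Haagerup's inequality \cite{Haa}.

The paper is organized as follows. In Section \ref{sec:hilbert}, we construct the Hilbert space and locate the Hartle-Hawking state in it. In Section \ref{sec:algebra}, we determine the boundary algebra and its trace. In Section \ref{sec:entropy}, we prove the entropy formula. Section \ref{sec:future} lists open problems. Appendix \ref{app:braid} extends the required properties of the braiding kernel to probes below the threshold.

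\section{3d gravity with two asymptotic boundaries and probe matter}\label{sec:hilbert}

In this section, we define the theory. The spatial slice is an annulus with punctures, and its states are labeled by Virasoro conformal blocks \cite{CEZ}.

\subsection{Fusion and braiding}

We write $c=1+6Q^2$ with $Q=b+b^{-1}$ and $b>0$, and $h=Q^2/4+P^2$. A closed geodesic around the annulus carries a label $x=(P,\bar P)$ in $X=(0,\infty)^2$. Its spin is $j_x=P^2-\bar P^2$, and semiclassically its length is $2\pi b(P+\bar P)$. We put on $X$ the measure
\begin{equation}
d\mu(x)=D(x)\,dP\,d\bar P~.
\end{equation}
For now this is only a normalization of wavefunctions, as we explain in Section \ref{sec:HH}.

The matter consists of $N\geq1$ Hermitian primaries $O_i$ with weights $h_i,\bar h_i>0$. Their momenta $p_i,\bar p_i$ are real, or imaginary with modulus less than $Q/2$. The squared amplitude for $O_i$ to take $x=(P,\bar P)$ to $y=(P',\bar P')$ is
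\begin{equation}
k_i(x,y)=C_0(P,p_i,P')\,C_0(\bar P,\bar p_i,\bar P')~,
\end{equation}
where \cite{CMMT}
\begin{equation}
C_0(P_1,P_2,P_3)=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\,\frac{\Gamma_b(\frac Q2\pm iP_1\pm iP_2\pm iP_3)}{\prod_{k}\Gamma_b(Q\pm2iP_k)}~.
\end{equation}
Here and below, $\pm$ inside a function means a product over the signs. The factors are positive or come in nonzero conjugate pairs, so $k_i$ is symmetric, continuous and strictly positive.

To fix the crossings, we give each probe line a label $u\in(0,N]$. The line belongs to species $\lceil u\rceil$, and a line with a larger label passes over one with a smaller label. Distinct species are thus stacked in a fixed order, while identical lines are stacked in a uniformly random order.

Two crossing lines $u,v$ meet four faces $x,y,z,y'$, listed in cyclic order. The weight of the crossing is
\begin{equation}\label{Tkernel}
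T_{uv}(x,y,z,y')=e^{i\pi\,{\rm sgn}(u-v)(j_x+j_z-j_y-j_{y'})}\,W_{uv}(x,y,z,y')~.
\end{equation}
Here $W_{uv}$ is the product of the chiral and antichiral Virasoro $6j$ symbols in Racah-Wigner normalization, for the tetrahedron with vertices $(u,x,y)$, $(v,y,z)$, $(u,z,y')$ and $(v,y',x)$. This is the kernel that describes gravitational scattering in 3d \cite{JMV}, and it reduces to the crossing weight of JT gravity in the Schwarzian limit \cite{MTV}. It defines an exchange operator,
\begin{equation}
(T\psi)(x,v,y',u,z)=\int d\mu(y)\,T_{uv}(x,y,z,y')\,\psi(x,u,y,v,z)~.
\end{equation}
We show in Appendix \ref{app:braid} that, for all allowed weights, the kernel is locally bounded and obeys
\begin{equation}\label{Tsym}
\begin{gathered}
T_{uv}(x,y,z,y')=T_{vu}(y,z,y',x)~,\\
\overline{T_{uv}(x,y,z,y')}=T_{vu}(x,y',z,y)=T_{vu}(z,y,x,y')~.
\end{gathered}
\end{equation}
We also show there that $T$ is a self-adjoint unitary that satisfies the Yang-Baxter equation.

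\subsection{Hilbert space and boundary operators}

An $n$-particle wavefunction is a function $\psi(x_0,u_1,x_1,\dots,u_n,x_n)$ that is square integrable with respect to $d\mu$ in each $x_k$ and $du$ in each $u_k$. The labels $x_0$ and $x_n$ are the primaries seen by the left and right boundaries. Let $T_k$ exchange particles $k$ and $k+1$. The $T_k$ generate a unitary representation $\pi\mapsto T_\pi$ of the permutation group, and the physical inner product is
\begin{equation}\label{inner}
\langle\psi,\chi\rangle=\sum_{\pi\in S_n}(\psi,T_\pi\chi)_{L^2}~.
\end{equation}
The sum is $n!$ times a projection, so it is positive. Removing null states and summing over $n$ gives a Fock space $\cF$, with zero-particle sector $\cF_0=L^2(X,\mu)$. Note that $\psi$ and $T_\pi\psi$ are the same state.

A function $g$ in $A=L^\infty(X)$ acts on the left boundary as $g_L=g(x_0)$ and on the right as $g_R=g(x_n)$. The reflection $J$ reverses the order of all arguments and takes the complex conjugate. By \eqref{Tsym}, $JT_kJ=T_{n-k}$, so $J$ is an antiunitary involution of $\cF$.

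We call $f(x,u,y)$ a test kernel if it is bounded, has compact support in $x$ and $y$, and obeys $f(x,u,y)=\overline{f(y,u,x)}$. The right creation operator is
\begin{equation}
(r^\dagger(f)\psi)(x_0,\dots,x_n,u,x_{n+1})=\psi(x_0,\dots,x_n)\,f(x_n,u,x_{n+1})~.
\end{equation}
Let $r_0(f)$ be its $L^2$ adjoint. Decomposing $S_n$ into cosets of $S_{n-1}$ gives its adjoint for \eqref{inner},
\begin{equation}\label{ann}
r(f)=r_0(f)\left(1+T_{n-1}+T_{n-1}T_{n-2}+\dots+T_{n-1}\cdots T_1\right)~.
\end{equation}
The projection onto $S_{n+1}$ invariants is smaller than the projection onto $S_n$ invariants. Hence, on $n$ particles,
\begin{equation}\label{numberbound}
\|r^\dagger(f)\psi\|^2\leq(n+1)\,\|\psi\|^2\,\sup_x\int du\,d\mu(y)\,|f(x,u,y)|^2~.
\end{equation}
The left operators are $l^\dagger(f)=Jr^\dagger(f)J$ and $l(f)=Jr(f)J$, and the boundary fields are
\begin{equation}
\phi_R(f)=r^\dagger(f)+r(f)~,\qquad\phi_L(f)=l^\dagger(f)+l(f)~.
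\end{equation}
By \eqref{numberbound}, the power series of any product of exponentials of fields converges absolutely on finite-particle vectors. In particular, the fields are essentially self-adjoint on these vectors, by Nelson's theorem.

The operator $O_i$ has the kernel $\sqrt{k_i(x,y)}$ for $\lceil u\rceil=i$, and zero otherwise. We smear it with bounded, compactly supported functions of the incoming and outgoing primaries. Since $k_i>0$, this gives exactly the test kernels that depend on $u$ only through the species. Let $M$ be the von Neumann algebra generated by the $g_R$ and by $e^{i\phi_R(f)}$ for these $f$, and let $H$ be the closure of $M\cF_0$. It will be convenient to also have the larger algebra $M^+$, generated in the same way from all test kernels.

Finally, we restore the boundary gravitons. The Verma modules with $x\in X$ are unitary, irreducible and mutually inequivalent. Choosing orthonormal bases identifies them with one space $\cV$, and the Virasoro generators then generate $A\otimes B(\cV)$. The Ward identities express matrix elements of $O_i$ between descendants as functions of $(x,y)$ times the matrix element between primaries, so they are already included in the smearing. The two-sided Hilbert space and the right boundary algebra are therefore
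\begin{equation}
\cH=\cV\otimes H\otimes\cV~,\qquad\cA_R=M\otimes B(\cV)~.
\end{equation}
The left algebra is $\cA_L=J\cA_RJ$, where $J$ also conjugates and swaps the two copies of $\cV$.

\subsection{Hartle-Hawking state and correlation functions}\label{sec:HH}

The measure $\mu$ can be removed by multiplying each wavefunction by $\prod_k\sqrt{D(x_k)}$. In this Liouville normalization all measures are flat, and $T$ is the braiding matrix of unit-normalized blocks. The creation part of $O_i$ multiplies by $\sqrt{D(y)k_i(x,y)}$. This is the square root of the fusion kernel for the identity in $O_i\times O_i$ \cite{CMMT}. Thus only four-point data on the sphere enter the construction.

Consider a zero-particle wavefunction $\omega(x)$, not necessarily normalizable, on which the left and right fields agree. The condition $\phi_R(f)\omega=\phi_L(f)\omega$ reads $f(x,u,y)(\omega(x)-\omega(y))=0$, so $\omega$ is constant. In Liouville normalization the solution is $\sqrt{\rho_0(P)\rho_0(\bar P)}$, which is the product of two ZZ wavefunctions. Adding descendants and Euclidean evolution, we get
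\begin{equation}\label{HH}
\Psi_\beta(x)=e^{-\beta H_R/2}\sum_v|v\rangle\otimes|v\rangle~,\qquad H_R=L_0+\bar L_0-\frac c{12}~,
\end{equation}
where $v$ runs over the basis of $\cV$. This is the Hartle-Hawking state of \cite{CJ}.

Expanding a product of fields with \eqref{ann} gives a sum over all Wick pairings. Each face comes with $\int d\mu$, each line with $\int du$, each endpoint with a kernel $f$, and each crossing with \eqref{Tkernel}. For $n$ distinct probes inserted symmetrically about the moment of time reflection, the only pairing is a ladder, with weight
\begin{equation}
\prod_{k=0}^nd\mu(x_k)\,\prod_{k=1}^nk_{i_k}(x_{k-1},x_k)
\end{equation}
in front of the torus blocks. This reproduces the ZZ correlators of \cite{CJ} and the corresponding term in the Gaussian ensemble of \cite{CCHM}.

\section{Boundary algebra and the defect operator}\label{sec:algebra}

In this section, we prove that \emph{$\cA_R$ is a Type II$_\infty$ factor with commutant $\cA_L$, and that its unique trace restricts to \eqref{introtrace}}. Every step applies equally to $M$ on $H$ and to $M^+$ on $\cF$.

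\subsection{Commutation of the two boundaries}

Left and right creation operators commute, and so do their adjoints. For test kernels $f$ and $f'$, all terms of \eqref{ann} cancel in the mixed commutators, except the one in which the new line crosses all $n$ particles:
\begin{equation}\label{comm}
[\phi_L(f'),\phi_R(f)]=l_0(f')\,T_1\cdots T_n\,r^\dagger(f)-r_0(f)\,T_n\cdots T_1\,l^\dagger(f')~.
\end{equation}
Both terms map wavefunctions of $(x_0,\dots,x_n)$ to wavefunctions of $(y_0,\dots,y_n)$ and leave the labels $u_k$ unchanged. Their kernels are
\begin{equation}
\begin{aligned}
&\int dv\;\overline{f'(x_0,v,y_0)}\;\prod_{k=1}^nT_{u_kv}(x_{k-1},x_k,y_k,y_{k-1})\;f(x_n,v,y_n)~,\\
&\int dv\;f'(y_0,v,x_0)\;\prod_{k=1}^nT_{vu_k}(y_{k-1},x_{k-1},x_k,y_k)\;\overline{f(y_n,v,x_n)}~.
\end{aligned}
\end{equation}
These are equal, by the first line of \eqref{Tsym} and the Hermiticity of $f$ and $f'$. No face is integrated over inside the kernels, so their matrix elements between compactly supported wavefunctions converge absolutely. Both terms are bounded at fixed $n$, and hence \eqref{comm} vanishes.

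Summing the exponential series shows that $e^{i\phi_L(f')}$ and $e^{i\phi_R(f)}$ commute. The right fields also commute with $g_L$, because they do not change $x_0$. Therefore $M$ commutes with $JMJ$.

\subsection{Trace and commutant}

For a compact set $F\subset X$, let $\Omega_F\in\cF_0$ be its indicator function. Let $\mathfrak B_F$ be the $*$-algebra generated by $g_R$ and $e^{i\phi_R(f)}-1$, with $g$ and $f$ supported in $F$. Write $a^{\rm op}=Ja^*J$.

We have $g_R\Omega_F=g_L\Omega_F$ and $\phi_R(f)\Omega_F=f=\phi_L(f)\Omega_F$. Since left and right operators commute, this extends to powers, exponentials and products:
\begin{equation}\label{reflect}
a\,\Omega_F=a^{\rm op}\,\Omega_F~,\qquad a\in\mathfrak B_F~.
\end{equation}
On $\mathfrak B=\bigcup_F\mathfrak B_F$, the vector $\Lambda(a)=a\Omega_F$ does not depend on $F$ once $F$ is large enough. By \eqref{reflect},
\begin{equation}\label{hilbalg}
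J\Lambda(a)=\Lambda(a^*)~,\qquad\Lambda(aa')=a\Lambda(a')=a'^{\,\rm op}\Lambda(a)~.
\end{equation}
The range of $\Lambda$ is dense in $H$, and the second identity shows that $\Lambda$ is injective. Thus $\mathfrak B$ is a $*$-algebra with an inner product, in which multiplication is bounded, adjoints are given by $*$, the involution is isometric, and products are dense. In other words, it is a Hilbert algebra.

The commutation theorem \cite{Dix} states that the left and right multiplications of a Hilbert algebra generate each other's commutants. It also provides a faithful normal semifinite trace $\tau$ with $\tau(a^*a)=\|\Lambda(a)\|^2$. Hence
\begin{equation}
M'=JMJ~,\qquad H=L^2(M,\tau)~,\qquad\tau(g_R)=\int d\mu\;g~.
\end{equation}
For $M^+$, the range of $\Lambda$ is dense in all of $\cF$. This follows by induction on particle number, since the top component of a product of fields acting on $\Omega_F$ is the product of their kernels.

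We set $\Tr=\tau\otimes\tr$ on $\cA_R$. Then $\cH=L^2(\cA_R,\Tr)$, with $\cA_R$ acting by left multiplication and $\cA_L$ by right multiplication. A state $\Psi$ is an operator, and its density matrix on the right boundary is $\rho=\Psi\Psi^*$. For example, \eqref{HH} is the operator $e^{-\beta H_R/2}$. Since $H_R$ is bounded below, we get
\begin{equation}
\Tr a=\lim_{\beta\to0}\langle\Psi_\beta,a\Psi_\beta\rangle\qquad\text{for }a\geq0~.
\end{equation}

\subsection{Type II$_\infty$ and uniqueness of the defect operator}

Let $z$ be in the center of $M$, and set $\zeta=z\Omega_F$. For every $g\in A$,
\begin{equation}
g_R\zeta=zg_R\Omega_F=zg_L\Omega_F=g_L\zeta~.
\end{equation}
Represent the $n$-particle part of $\zeta$ by its $S_n$ invariant wavefunction. It must be supported on $x_0=x_n$, which has measure zero for $n\geq1$. So $\zeta\in\cF_0$.

It follows that $z$ preserves $\cF_0$. It commutes with $A$, so it acts there as a function $z(x)$. Since $JMJ\,\cF_0$ is dense, $z=z(x)_R$ everywhere. Commuting $z$ with a field now gives
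\begin{equation}
\big(z(x)-z(y)\big)\sqrt{k_i(x,y)}=0~,
\end{equation}
and $z$ is constant because $k_i>0$.

Thus $M$ is a factor with a semifinite trace. The measure $\mu$ has no atoms, so there are projections of arbitrarily small trace and $M$ is not Type I. It has infinite mass, so $M$ is not Type II$_1$. Therefore $M$ and $\cA_R$ are Type II$_\infty$ factors. The trace of such a factor is unique up to scale, and on $A\otimes B(\cV)$ ours is \eqref{introtrace}. So no other defect operator extends to a trace once a single probe is present.

The same observation about the diagonal explains the factor $\delta(0)$ in the factorization map of \cite{CJ}. In any tensor product of normal representations of $A$, the joint distribution of the left and right primaries gives zero weight to the diagonal. The Hartle-Hawking state is supported there, so no isometry that respects the two boundary algebras can factorize it. The algebraic trace defines the entropy without such a map.

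\section{Entanglement entropy and quantum extremal surfaces}\label{sec:entropy}

In this section, we compute $S=-\Tr\rho\ln\rho$ for states with matter. A state has the same density matrix $\Psi\Psi^*$ in $\cA_R$ as in the larger algebra $\cA=M^+\otimes B(\cV)$, so we work in $\cA$. We write $\|a\|_2^2=\Tr a^*a$, and $(t)_+=\max(t,0)$.

\subsection{Cuts and generalized entropy}

Fix a set $I$ of $n$ distinct species, and consider states with one particle of each, constant in the labels within each species. Write such a state with the species in a chosen order. Only the identity permutation contributes to \eqref{inner}, so the state is simply a unit vector
\begin{equation}
\Psi\in\cV\otimes L^2(X^{n+1},\mu^{n+1})\otimes\cV~.
\end{equation}
Every such vector lies in $\cH$, and we impose no further condition on it. Changing the order acts on it by the unitary $T_\pi$.

For $U\subset I$, choose an order in which the particles of $U$ come last. Let $x$ be the label that separates them from the others. At fixed $x$, the wavefunction $\Psi(x)$ is a vector in a tensor product of left and right variables. The right variables form $K_U=L^2(X^{|U|})\otimes\cV$. The bulk algebra of the cut, its trace and its density matrix are
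\begin{equation}
\cN_U=A\otimes B(K_U)~,\qquad\Tr_U=\int d\mu(x)\,\tr_{K_U}~,\qquad\sigma_U(x)=\tr_{\rm left}|\Psi(x)\rangle\langle\Psi(x)|~.
\end{equation}
Reordering the particles on one side acts unitarily on that side at fixed $x$. The spectrum of $\sigma_U$ therefore depends only on $U$. Different cuts generally intersect, and their lengths do not commute.

We define
\begin{equation}
\Sg(U)=-\Tr_U\sigma_U\ln\sigma_U~,\qquad\Sg_\alpha(U)=\frac{\ln\Tr_U\sigma_U^\alpha}{1-\alpha}~,
\end{equation}
and assume that $\Sg(U)$ converges absolutely whenever it appears. To see that this is a generalized entropy, let $p(x)=D(x)\tr\sigma_U(x)$ be the probability density of $x$, and let $\hat\sigma_U(x)$ be $\sigma_U(x)$ normalized to unit trace. Then
\begin{equation}\label{sgen}
\Sg(U)=\langle\ln D\rangle-\int dP\,d\bar P\;p\ln p+\big\langle S(\hat\sigma_U(x))\big\rangle~.
\end{equation}
At large $c$, $\ln D\approx2\pi(P+\bar P)/b$ is the length of the cut divided by $4G_N$. The other two terms are the bulk entropy. For $n=0$ and $\Psi\propto\Psi_\beta$, \eqref{sgen} is the formula of \cite{CJ}.

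Let $U_*$ be any cut, and abbreviate its density matrix and trace by $\sigma_*$ and $\Tr_*$. The weight of the large eigenvalues on the other cuts is
\begin{equation}
\epsilon(\lambda')=\max_{U\neq U_*}\Tr_U\big[\sigma_U\,1(\sigma_U>\lambda')\big]~.
\end{equation}
We will show that \emph{for every such state $\Psi$, every cut $U_*$ and all $\lambda,\lambda'>0$,}
\begin{equation}\label{main}
\boxed{\;0\leq\Tr(\rho-\lambda)_+-\Tr_*(\sigma_*-\lambda)_+\leq3^n\epsilon(\lambda')+\sqrt{2\cdot3^n\,\lambda'/\lambda}\;}
\end{equation}
The left inequality says that the boundary spectrum majorizes the spectrum of every cut. The right inequality says that the two spectra agree at any scale that the other cuts do not reach.

\subsection{Each cut bounds the rank}

Let $e=1(\sigma_*>\lambda)\in\cN_{U_*}$, and let $r=\Tr_*e\leq1/\lambda$. Choose a measurable orthonormal basis $\eta_m(x)$ for the range of $e(x)$. The $m$-th vector is defined on the set $G_m$ where $e(x)$ has rank at least $m$, and $\sum_m\mu(G_m)=r$. We can then write
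\begin{equation}
(e\Psi)(x)=\sum_m\xi_m(x)\otimes\eta_m(x)~,
\end{equation}
where $\xi_m(x)$ is a function of the left variables and vanishes outside $G_m$.

Regard $\xi_m$ as a state that contains only the particles $I\setminus U_*$, with right primary $x$ and right descendant $|0\rangle$. It is fixed by the projection $1_{G_m}\otimes|0\rangle\langle0|\in\cA$, whose trace is $\mu(G_m)$. The range and support projections of an operator have equal traces, so the support of $\xi_m$ has trace at most $\mu(G_m)$.

Now act on $\xi_m$ with one field of each species in $U_*$, interleaved with elements of $A\otimes B(\cV)$. These species are absent from $\xi_m$, so only the creation operators contribute. Finite sums of the resulting vectors approximate $\xi_m\otimes\eta_m$, which therefore lies in the closure of $\cA\,\xi_m$. Left multiplication does not enlarge the support of an operator. Hence the support of $e\Psi$ has trace at most $r$, and so does its range projection $s\in\cA$.

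Since $s\,e\Psi=e\Psi$,
\begin{equation}
\|s\Psi\|\,\|e\Psi\|\geq|\langle e\Psi,s\Psi\rangle|=\|e\Psi\|^2~,
\end{equation}
which means that $\Tr\rho s\geq\Tr_*\sigma_*e$. It follows that
\begin{equation}
\Tr(\rho-\lambda)_+\geq\Tr\rho s-\lambda\Tr s\geq\Tr_*\sigma_*e-\lambda r=\Tr_*(\sigma_*-\lambda)_+~.
\end{equation}
This is the left inequality in \eqref{main}.

\subsection{Decomposing a boundary operator among the cuts}

For the other inequality, we split a boundary operator into pieces, each of which acts to the right of one cut.

Let $\cA_V\subset\cA$ be generated by $A\otimes B(\cV)$ and the fields with species in $V$. The space $L^2(\cA_V)$ consists of the states with no particles of other species. The projection onto it gives a trace-preserving conditional expectation $E_V:\cA\to\cA_V$. For $a\in\cA$, we define
\begin{equation}
a_U=\sum_{V\subset U}(-1)^{|U|-|V|}E_V(a)\;\in\cA_U~.
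\end{equation}
If $a\in L^2$, then $a_U$ is the component of $a$ in which the set of species present is exactly $U$. Therefore
\begin{equation}\label{hoef}
E_I(a)=\sum_{U\subset I}a_U~,\qquad\|a_U\|\leq2^{|U|}\|a\|~,\qquad\sum_U\|a_U\|_2^2\leq\|a\|_2^2~.
\end{equation}

Let $\cC_U(a)$ be the compression of $a$ to the states with one particle of each species in $U$ and no others, constant in the labels. It commutes with the left primary and acts trivially on the left descendants, so it is an element of $\cN_U$. We claim that
\begin{equation}\label{decomp}
\langle\Psi,a\Psi\rangle=\sum_{U\subset I}\Tr_U\big[\sigma_U\,\cC_U(a_U)\big]~.
\end{equation}
Since $\Psi\in L^2(\cA_I)$, we may replace $a$ by $E_I(a)$ and consider each $a_U$ separately. Order $\Psi$ with the particles of $U$ last. In \eqref{ann}, a term that carries a particle of another species to the right end is killed by $r_0(f)$ when $f$ has species in $U$. So the generators of $\cA_U$ act only on the variables to the right of the cut, at fixed $x$, and they act there just as they would if the left particles were absent. The left particles also keep their positions in every nonzero term of \eqref{inner}. This gives $\langle\Psi,a_U\Psi\rangle=\Tr_U[\sigma_U\cC_U(a_U)]$, as claimed.

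The key estimate is that the compression of $a_U$ is bounded in Hilbert-Schmidt norm:
\begin{equation}\label{HS}
\Tr_U\big[\cC_U(a_U)^*\cC_U(a_U)\big]\leq2^{|U|}\,\|a_U\|_2^2~.
\end{equation}
To prove it, consider test elements $\omega(x)=\sum_m|\eta_m(x)\rangle\langle\eta'_m(x)|$ of $\cN_U$. The sum is finite, and each $\eta_m,\eta'_m$ is a product of bounded, compactly supported functions of the separate variables, times a vector in $\cV$. Such elements are dense in the Hilbert-Schmidt norm. Each $\eta_m$ is a state with species $U$, where we put the left descendant in $|0\rangle$. As an operator it is a product of $|U|$ fields and elements of $A\otimes B(\cV)$, and likewise for $\eta'_m$. Then
\begin{equation}
\Tr_U\big[\omega\,\cC_U(a_U)\big]=\sum_m\langle\eta'_m,a_U\eta_m\rangle=\Tr\Big[a_U\sum_m\eta_m\eta_m'^{\,*}\Big]~.
\end{equation}
Only the component of $\sum_m\eta_m\eta_m'^{\,*}$ that contains every species of $U$ contributes. Expand the fields into creation and annihilation operators. Each species appears twice in the product, so any annihilation operator removes that species completely. We are left with the term made of $2|U|$ creation operators.

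The wavefunction of this term is the integral kernel of $\omega$, with $x$ in the middle and the variables of $\eta'$ and $\eta$ on its two sides. Its squared $L^2$ norm is $\Tr_U\omega^*\omega$. Exactly $2^{|U|}$ permutations preserve its sequence of species, and each $T_\pi$ is unitary. By \eqref{inner}, its physical squared norm is at most $2^{|U|}\Tr_U\omega^*\omega$. The Cauchy-Schwarz inequality now gives \eqref{HS}.

We apply these facts to a projection $s$ with $\Tr s\leq r$. Split $\sigma_U$ into its parts above and below $\lambda'$. For $U\neq U_*$, the upper part has trace at most $\epsilon(\lambda')$, and we pair it with the operator norm bound in \eqref{hoef}. The lower part has Hilbert-Schmidt norm at most $\sqrt{\lambda'}$, and we pair it with \eqref{HS}. For any family $\mathcal U$ of cuts other than $U_*$, the result is
\begin{equation}\label{tail}
\sum_{U\in\mathcal U}\big|\Tr_U[\sigma_U\cC_U(s_U)]\big|\leq w\,\epsilon(\lambda')+\sqrt{w\lambda'r}~,\qquad w=\sum_{U\in\mathcal U}2^{|U|}~.
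\end{equation}
Here we used Cauchy-Schwarz in the sum over $U$, together with $\sum_U\|s_U\|_2^2\leq r$.

\subsection{Moving both boundaries to the dominant cut}

The term $U=U_*$ of \eqref{decomp} cannot be estimated in this way without losing a factor $2^{|U_*|}$. We avoid this by using the decomposition twice, once from each boundary. Take $s=1(\rho>\lambda)$ and $r=\Tr s\leq1/\lambda$, and let $m=|U_*|$.

First, we remove the particles to the left of the cut. Map all the left variables of $\Psi(x)$ into the left copy of $\cV$ by a fixed isometry. This gives a state $\Psi_*$ with only the species $U_*$, whose left primary is $x$. For $V\subset U_*$ it has the same $\sigma_V$ as $\Psi$. Subtracting \eqref{decomp} for the two states leaves the cuts $U\not\subset U_*$, for which $w=w_1=3^n-3^m$. By \eqref{tail},
\begin{equation}\label{step1}
\Tr\rho s\leq\|s\Psi_*\|^2+w_1\epsilon(\lambda')+\sqrt{w_1\lambda'r}~.
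\end{equation}

Next, we pass to the left boundary. Let $s'$ be the support projection of $s\Psi_*$. Then $\Tr s'\leq r$ and
\begin{equation}\label{step2}
\|s\Psi_*\|=\|s\Psi_*s'\|\leq\|\Psi_*s'\|~.
\end{equation}
The square of the right side is the expectation value of a left boundary projection. We evaluate it with the mirror image of \eqref{decomp}, in which the cuts are labeled by the set $U'\subset U_*$ of particles on their left. By the Schmidt decomposition at fixed $x$, the left density matrix $\sigma^L_{U'}$ has the same nonzero spectrum as $\sigma_{U_*\setminus U'}$.

The terms with $U'\neq\emptyset$ therefore obey \eqref{tail} with $w=w_2=3^m-1$. The remaining term is $\Tr[\sigma^L_\emptyset E_\emptyset(s')]$, where $\sigma_\emptyset^L$ has the spectrum of $\sigma_*$. Since $0\leq E_\emptyset(s')\leq1$ and $\Tr E_\emptyset(s')\leq r$, this term is at most $\Tr_*(\sigma_*-\lambda)_++\lambda r$. Thus
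\begin{equation}\label{step3}
\|\Psi_*s'\|^2\leq\Tr_*(\sigma_*-\lambda)_++\lambda r+w_2\epsilon(\lambda')+\sqrt{w_2\lambda'r}~.
\end{equation}
Finally, $\Tr(\rho-\lambda)_+=\Tr\rho s-\lambda r$, while $w_1+w_2<3^n$ and $\sqrt{w_1}+\sqrt{w_2}\leq\sqrt{2\cdot3^n}$. Combining \eqref{step1}--\eqref{step3} with $r\leq1/\lambda$ gives the right inequality in \eqref{main}.

\subsection{The quantum extremal surface formula}

Let $G(t)$ be the middle expression in \eqref{main} at $\lambda=e^{-t}$. The identity
\begin{equation}
q\ln q-q=\int_0^\infty\frac{d\lambda}\lambda\Big[(q-\lambda)_+-q\,1(\lambda<1)\Big]~,\qquad q\geq0~,
\end{equation}
applied to $\rho$ and $\sigma_*$, gives
\begin{equation}\label{integral}
\Sg(U_*)-S=\int_{-\infty}^\infty dt\;G(t)~.
\end{equation}
Since $G\geq0$ for any choice of $U_*$, this proves \eqref{upper}. For $n=0$, \eqref{main} gives $G=0$, so we take $n\geq1$ from now on. Besides \eqref{main}, we use $\Tr(\rho-\lambda)_+\leq1$, which gives
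\begin{equation}\label{trivial}
G(t)\leq\Tr_*\min(\sigma_*,e^{-t})\leq1~.
\end{equation}

\paragraph{Away from a transition.} Assume \eqref{gap}. Set $S_-=\Sg_{1-\theta}(U_*)$ and $S_+=S_-+\delta$. From $\min(q,\lambda)\leq q^{1-\theta}\lambda^\theta$ and \eqref{trivial},
\begin{equation}
G(t)\leq e^{-\theta(t-S_-)}~.
\end{equation}
Markov's inequality gives $\epsilon(e^{-t'})\leq e^{-\theta(S_+-t')}$. For $t\leq S_+$, we use \eqref{main} with $\lambda'=e^{-(t+S_+)/2}$ and find
\begin{equation}
G(t)\leq3^ne^{-\theta(S_+-t)/2}+\sqrt{2\cdot3^n}\,e^{-(S_+-t)/4}\leq2\cdot3^n\,e^{-\theta(S_+-t)/2}~.
\end{equation}
We use the first bound for $t>S_-+\delta/3$ and the second below this value. The integral \eqref{integral} is then at most $(1+4\cdot3^n)\theta^{-1}e^{-\theta\delta/3}$, which proves \eqref{qes}.

\paragraph{Near a transition.} Let $Y_U=-\ln\sigma_U$, regarded as a random variable in the state $\sigma_U$. Its mean is $\Sg(U)$. Let $\Delta^2$ be the largest variance of the $Y_U$, and let $U_*$ have the smallest mean $S_*$.

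For $t>S_*$, \eqref{trivial} gives
\begin{equation}
\int_{S_*}^\infty dt\,G(t)\leq\big\langle(Y_{U_*}-S_*)_+\big\rangle+1\leq\frac\Delta2+1~.
\end{equation}
For $t=S_*-K$ with $K>0$, we take $\lambda'=e^{-S_*+K/2}$. Chebyshev's inequality gives $\epsilon(\lambda')\leq4\Delta^2/K^2$, so
\begin{equation}
G(S_*-K)\leq\min\Big(1,\frac{4\cdot3^n\Delta^2}{K^2}\Big)+\min\Big(1,\sqrt{2\cdot3^n}\,e^{-K/4}\Big)~.
\end{equation}
The two terms integrate to $4\cdot3^{n/2}\Delta$ and $2\ln(2\cdot3^n)+4$. Adding the contributions proves \eqref{transition}. When $\Delta=O(\sqrt c)$, the error has the same order as the enhanced corrections found semiclassically near entanglement transitions \cite{MWW,DW}.

\paragraph{An example.} Take one probe, with both descendants in $|0\rangle$ and
\begin{equation}
\Psi(x_0,x_1)\propto e^{-\beta_0(P_0^2+\bar P_0^2)/2}\,e^{-\beta_1(P_1^2+\bar P_1^2)/2}~,\qquad\beta_1>\beta_0~.
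\end{equation}
This is a wormhole with two throats at different temperatures. On the throat $x_k$, the density matrix has rank one at each $x$, with eigenvalue $e^{-\beta_k(P^2+\bar P^2)}/z(\beta_k)$, where
\begin{equation}
z(\beta)=\int d\mu\;e^{-\beta(P^2+\bar P^2)}=\frac{2\pi}\beta\,e^{2\pi^2Q^2/\beta}\big(1-e^{-4\pi^2/\beta}\big)^2~.
\end{equation}
At fixed temperatures, its R\'enyi entropies are $2\pi^2Q^2(1+\alpha^{-1})/\beta_k+O(1)$. For small fixed $\theta$, the gap \eqref{gap} therefore grows linearly with $c$. The boundary entropy equals the full generalized entropy of the colder throat, up to an error that is exponentially small in $c$.

\section{Future directions}\label{sec:future}

\subsection{Windings and integer spin}

Our layering selects one homotopy class of cut for each subset of probes. A theory in which the whole mapping class group is gauged, as in \cite{BFK}, should quantize spin and make infinitely many classes compete. We have not constructed boundary algebras for such a theory. The proof that the center is trivial used only the commutation of the two boundaries, the reflection property \eqref{reflect}, the positivity of $k_i$, and the fact that states with particles give no weight to $x_0=x_n$. It would apply to any completion with these properties.

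\subsection{Identical particles and many probes}

Section \ref{sec:algebra} allows any number of identical particles, but Section \ref{sec:entropy} assumes that they are distinct. This is what lets a cut be labeled by a set of species, and it would be useful to remove the assumption. The factor $3^n$ also restricts \eqref{qes} to $n$ smaller than a multiple of $\theta\delta$. Improving it would give access to evaporating black holes, where the matter entropy competes with the area.

\appendix
\section{The braiding kernel below the black hole threshold}\label{app:braid}

In this appendix, we establish the properties of $T$ used in the main text. Let $w_{pp'}(P_1,P_2,P_3,P_4)$ be the chiral Racah-Wigner symbol with vertices $(p,P_1,P_2)$, $(p',P_2,P_3)$, $(p,P_3,P_4)$ and $(p',P_4,P_1)$. The probes $p$ and $p'$ sit on opposite edges, and the $P_k$ are real. Let $B^\pm_{pp'}$ be the operator from $P_2$ to $P_4$ on $L^2(\rho_0\,dP)$ with kernel
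\begin{equation}
e^{\pm i\pi(P_1^2+P_3^2-P_2^2-P_4^2)}\,w_{pp'}(P_1,P_2,P_3,P_4)~.
\end{equation}

We take three results from the literature. First, for real $p$ and $p'$, the symbol is real, even in each momentum and tetrahedrally symmetric. The operators obey $B^-_{p'p}B^+_{pp'}=1$ and the braid relation \cite{PT,TV,Ebe}.

Second, the symbol is given by the Ponsot-Teschner integral \cite{PT}. With $S_b(z)=\Gamma_b(z)/\Gamma_b(Q-z)$, define
\begin{equation}
G_p(\xi)=S_b\big(\tfrac Q2+i\xi\pm ip\big)~,\qquad K(\xi,P)=S_b(-i\xi\pm iP)~.
\end{equation}
Start from the fusion kernel in Appendix A of \cite{CMMT}, and divide by $\rho_0$ and by the square roots of $C_0$ that normalize the blocks. This gives
\begin{equation}\label{PTformula}
\begin{aligned}
w_{pp'}={}&\frac1{\sqrt2}\left[\frac{G_p(P_1\pm P_2)\,G_p(P_3\pm P_4)}{G_{p'}(P_3\pm P_2)\,G_{p'}(P_1\pm P_4)}\right]^{1/2}\\
&\times\int_{\mathbb R+i0}d\xi\;G_p(\xi)\,G_{p'}(\xi+P_1+P_3)\,K(\xi+P_1,P_2)\,K(\xi+P_3,P_4)~.
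\end{aligned}
\end{equation}
Third, $K(\xi+i0,P)$ is the kernel of a unitary map from $L^2(\mathbb R_+,\rho_0\,dP/\sqrt2)$ onto $L^2(\mathbb R,d\xi)$ \cite{Kas,FT}.

We now continue $p$ and $p'$ into the strip $|{\rm Im}\,p|<Q/2$. The poles of $G_p$ stay away from the real axis, so no pole crosses the contour in \eqref{PTformula}. The integrand decays exponentially. Hence $w$ is holomorphic in $p,p'$ and continuous in the $P_k$, and its symmetries persist. So does the relation $\overline{w_{pp'}}=w_{p^*p'^*}$. Together with evenness, this makes $w$ real whenever each of $p,p'$ is real or imaginary. Equation \eqref{Tsym} follows, since the phase in \eqref{Tkernel} has the same symmetries.

To continue the operator identities, we need a uniform bound. The standard integral representation of $\ln S_b$ gives
\begin{equation}
\ln G_p(\xi)-\ln G_0(\xi)=-i\int_0^\infty\frac{dt}t\,\sin(2\xi t)\,F_p(t)~,\qquad F_p(t)=\frac{\cos2pt-1}{\sinh(bt)\sinh(t/b)}~.
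\end{equation}
In the strip, $F_p$ is smooth and decays exponentially along with its derivative. Integrating by parts against the bounded function ${\rm Si}(2\xi t)$, we find that the left side is bounded by a constant times $\int|F_p'|\,dt$, uniformly in real $\xi$. Also $|G_0(\xi)|=1$. Multiplication by $G_p^{\pm1/2}$ is therefore a holomorphic family of bounded operators.

Equation \eqref{PTformula} expresses $B^\pm_{pp'}$ as a product of such multiplications, phases, and two unitary transforms that do not depend on $p$ or $p'$. So $B^\pm_{pp'}$ is itself a holomorphic family of bounded operators. By the identity theorem, the inverse relation and the braid relation hold throughout the strip. For real or imaginary probe momenta, the reality and symmetry of $w$ give $(B^+_{pp'})^*=B^-_{p'p}$, and hence $B^\pm$ is unitary.

For $u>v$, the operator $T$ is $B^+$ in the chiral sector times $B^-$ in the antichiral sector, and for $u<v$ the signs are reversed. Thus $T=T^*$ and $T^2=1$. For three lines, the crossing signs come from a linear order of their labels, so one line lies above the other two. Each such case of the Yang-Baxter equation is obtained from the braid relation by multiplying with inverses. This gives $T_1T_2T_1=T_2T_1T_2$.

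\end{document}
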